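\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmspin}{Theorem \ref{spin}}
\newtheorem*{thmmain}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\s}[1]{\langle #1\rangle}

\title{Spinning a Fiber with One Extra Tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryant proved that a fibered 3-manifold bounded by a single torus has an ideal triangulation in which the fiber is spun-normal, and that such a triangulation can be found algorithmically. We give a short proof. Gluing one folded tetrahedron to the boundary of a one-vertex triangulation produces an ideal triangulation of the same manifold. There are three such gluings, and a connected normal surface with essential boundary becomes spun-normal in at least one of them, with no change to its quadrilaterals.
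\end{abstract}
\maketitle

\section{Introduction}

Thurston's spun-normal surfaces represent surfaces with boundary in an ideal triangulation by letting their ends spiral into the cusps. They are used to find boundary slopes \cite{DG} and to compute the Thurston norm \cite{CTW}. Walsh \cite{Walsh} showed that, in an ideal triangulation of a cusped hyperbolic 3-manifold with essential edges, an essential surface can be made spun-normal provided it is not a virtual fiber; see also Kang and Rubinstein \cite{KR1,KR2}. Cooper, Tillmann, and Worden \cite[Question 5.1]{CTW} asked whether the fiber of a once-cusped manifold is at least spun-normal in \emph{some} ideal triangulation.

Bryant \cite{Bryant} showed that it is. His proof inflates an ideal triangulation to a compact one, shortens the inflation by Pachner moves, and normalizes the fiber. A case analysis then removes certain quadrilaterals by further moves, after which the boundary is crushed and the surface is followed through the crushing. We take from him the plan of normalizing in a compact triangulation and carrying the quadrilaterals over to an ideal one. We carry them over by adding a tetrahedron instead of crushing. This works for every one-vertex triangulation, so neither the triangulation nor the surface has to be prepared. The proof consists of cancelling one pair of handles and collapsing a sequence of squares.

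The added tetrahedron has two faces folded together. The same tetrahedron is dual to Matveev's arch \cite{Matveev}, \cite[Section 5]{RST}, which is inserted at an interior face to merge two vertices. Ibarra, Mathews, Purcell, and Spreer \cite{IMPS} insert it in an ideal triangulation to obtain a closed manifold. Our construction was suggested by the arch and by Weeks' method of removing finite vertices \cite{Weeks}. We have not found this way of attaching it to a boundary torus in the literature.

Section \ref{Sec:2} collects the standard facts we need. Section \ref{Sec:3} defines the \emph{cap} of a one-vertex triangulation along a boundary edge and proves the following. Here and below, $M$ is a compact, connected, orientable 3-manifold whose boundary is a torus.

\begin{thmspin}
Let $\mathcal T$ be a one-vertex triangulation of $M$, and let $F$ be a connected normal surface whose boundary is non-empty and consists of essential curves in $\partial M$. Let $\mathcal T^*$ be the cap of $\mathcal T$ along a boundary edge that $F$ meets most often. Then $\mathcal T^*$ contains a spun-normal surface $S$ that has exactly the quadrilaterals of $F$ and is properly isotopic to $\mathring F$.
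\end{thmspin}

Section \ref{Sec:4} applies this to a fiber. The result contains both main theorems of \cite[Section 4]{Bryant}. It does not require $M$ to be atoroidal or $\partial F$ to be connected.

\begin{thmmain}
Suppose $M$ fibers over the circle with fiber $F$. There is an algorithm which, given a triangulation of $M$ and the class $[F]\in H_2(M,\partial M)$, returns an ideal triangulation $\mathcal T^*$ of $M$ and the quadrilateral coordinates of a spun-normal surface in $\mathcal T^*$ properly isotopic to $\mathring F$. For the exterior of a knot in a rational homology 3-sphere, the class $[F]$ need not be given.
\end{thmmain}

Section \ref{Sec:5} gives examples and discusses what the construction does not provide.

\section{Triangulations and Normal Surfaces}\label{Sec:2}

We work in the PL category. A \emph{triangulation} of $M$ is a finite set of tetrahedra with face pairings whose identification space is $M$; simplices need not be embedded. In an \emph{ideal triangulation} every face is paired, and deleting an open regular neighborhood of the vertex from the identification space leaves a copy of $M$.

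\begin{theorem}[Jaco--Rubinstein {\cite[Section 5]{JR}}]\label{onevertex}
If $M$ is irreducible and $\partial$-irreducible, there is an algorithm that converts any triangulation of $M$ into one with a single vertex.
\end{theorem}

\subsection{Normal and Spun-Normal Surfaces}\label{sec:normal}

All surfaces are properly embedded. A surface is \emph{normal} if it meets each tetrahedron in finitely many normal triangles and quadrilaterals.

\begin{theorem}[Haken; see {\cite[Section 3.3]{Matveev}}]\label{haken}
Let $M$ be triangulated, irreducible and $\partial$-irreducible. A connected, incompressible, $\partial$-incompressible surface in $M$, other than a sphere or disc, is isotopic to a normal surface.
\end{theorem}

A surface $S$ in an ideal triangulation is \emph{spun-normal} if it meets each tetrahedron in finitely many quadrilaterals and, at each corner, an infinite sequence of triangles shrinking to the vertex $v$. Such a surface is determined by its \emph{quadrilateral coordinates}, the numbers of quadrilaterals of each type. If $S$ is connected, then $v$ has arbitrarily small regular neighborhoods $U$ with
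\[
(U\setminus v,\ S\cap U)\cong(\partial U,\ S\cap\partial U)\times[0,\infty).
\]
For these facts see \cite{Tillmann} or \cite[Section 2]{DG}. The compact surface $\bar S=S\setminus\mathring U$ is a \emph{core} of $S$. If a core is isotopic to $F\subset M$, then $S$ is properly isotopic to $\mathring F$ in $\mathring M$. To recognize a core we use the following.

\begin{lemma}[Waldhausen {\cite[Lemma 3.4]{Waldhausen}}]\label{vertical}
A finite collection of disjoint incompressible annuli in $T^2\times[0,1]$, each with one boundary curve in each end, can be made vertical by an isotopy fixing $T^2\times 0$.
\end{lemma}

\subsection{Fibers}

Suppose $M$ fibers over the circle with connected fiber $F$. The curves of $\partial F$ are essential in $\partial M$. If $F$ is a disc, then $M$ is a solid torus. Otherwise $M$ and $F$ satisfy the hypotheses of Theorems \ref{onevertex} and \ref{haken}. A connected, oriented, $\pi_1$-injective surface homologous to $F$ is isotopic to $F$ \cite{Thurston}. This makes the fiber easy to recognize.

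\begin{lemma}\label{find}
From a triangulation $\mathcal T$ of $M$ and the class $[F]$ one can compute $\chi(F)$ and, if $F$ is not a disc, a normal surface in $\mathcal T$ isotopic to $F$.
\end{lemma}

\begin{proof}
The infinite cyclic cover dual to $[F]$ is $F\times\mathbb R$. Its rational homology, and hence $\chi(F)$, is computed from $\mathcal T$ by Smith normal form over $\mathbb Q[t^{\pm1}]$.

List the normal surfaces in order of their number of discs. Stop at the first connected orientable $G$ with $[G]=\pm[F]$ and $\chi(G)=\chi(F)$; there is one by Theorem \ref{haken}. The surface $G$ lifts to $F\times\mathbb R$ and projects to $F$ with degree $\pm1$, so $\pi_1G\to\pi_1F$ is onto. The two groups are free of the same rank, so this map is an isomorphism. Thus $G$ is $\pi_1$-injective, and therefore isotopic to $F$.
\end{proof}

\section{Capping Triangulations}\label{Sec:3}

\subsection{Attaching a Folded Tetrahedron}

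Let $\mathcal T$ be a triangulation of $M$ with a single vertex $v$. Then $\partial M$ has two triangles and three edges. Name the edges $a,b,c$ in any order. Cutting along $a$ and $b$ gives a square with diagonal $c$. Orient the edges and name the triangles $\sigma,\tau$ as in Figure \ref{fig}. The edge orientations order the corners of each triangle: the \emph{first} corner is at the tail of $c$, the \emph{second} is opposite $c$, and the \emph{third} is at the head of $c$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small]
\draw (0,0) rectangle (4,4);
\draw (0,0)--(4,4);
\draw[->] (0,0)--(2.1,0);
\draw[->] (0,4)--(2.1,4);
\draw[->] (0,0)--(0,3);
\draw[->] (4,0)--(4,3);
\draw[->] (0,0)--(2.8,2.8);
\node[below] at (2,0) {$a$};
\node[above] at (2,4) {$a$};
\node[left] at (0,2.9) {$b$};
\node[right] at (4,2.9) {$b$};
\node at (2.5,2.9) {$c$};
\node at (3.2,1.3) {$\sigma$};
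\node at (0.8,2.7) {$\tau$};
\draw[very thick] (1,0)--(0,2) (3,0)--(1,4) (4,2)--(3,4);
\draw[densely dashed] (0.45,0) arc (0:90:0.45);
\draw[densely dashed] (4,0.45) arc (90:180:0.45);
\draw[densely dashed] (3.55,4) arc (180:270:0.45);
\draw[densely dashed] (0,3.55) arc (270:360:0.45);
\begin{scope}[xshift=7cm]
\draw (0,0) rectangle (4,4);
\draw[gray] (4,0) .. controls (1.1,1.1) .. (0,4);
\draw[gray] (4,0)--(2.35,2.35)--(0,4);
\fill (2.35,2.35) circle (1.5pt);
\node at (2.8,2.6) {$e_{1-k}$};
\node at (0.7,0.7) {$t_3^k$};
\node at (1.8,1.8) {$t_2^k$};
\node at (3.35,3.35) {$D_k$};
\node[below] at (2,0) {$x_k$};
\node[above] at (2,4) {$x_{k+q}$};
\node[left] at (0,2) {$y_k$};
\node[right] at (4,2) {$y_{k+p}$};
\node[below left] at (0,0) {$e_k$};
\node[below right] at (4,0) {$e_{k+p}$};
\node[above left] at (0,4) {$e_{k+q}$};
\node[above right] at (4,4) {$e_{k+p+q}$};
\end{scope}
\end{tikzpicture}
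\caption{Left: the torus $\partial M$, with $\partial F$ in bold for $(p,q)=(2,1)$ and the boundary of a vertex-linking disc dashed. Right: the square $Q_k$ in the proof of Theorem \ref{spin}.}\label{fig}
\end{figure}

The \emph{cap of $\mathcal T$ along $c$}, written $\mathcal T^*$, is obtained by adding one tetrahedron $\Delta=\s{0123}$ with the order-preserving face pairings
\[
\s{012}\to\s{013},\qquad \s{023}\to\sigma,\qquad \s{123}\to\tau .
\]
These induce three chains of identifications of oriented edges:
\begin{equation}\label{edges}
a=\s{02}=\s{03}=c,\qquad c=\s{13}=\s{12}=b,\qquad b=\s{23}=a .
\end{equation}
So $a,b,c$ become a single edge $e$, and a small loop around $e$ passes through the three chains in turn. The only new edge is $\s{01}$, and the only vertex is $v$. Let $X$ be the identification space. The interior of $M$ embeds in $X$.

\begin{lemma}\label{cap}
Let $M_0\subset\mathring M$ be the complement of an open collar of $\partial M$. Let $N=X\setminus\mathring U$, where $U$ is a small regular neighborhood of $v$ disjoint from $M_0$. Then $N\setminus\mathring M_0\cong T^2\times[0,1]$. In particular, $\mathcal T^*$ is an ideal triangulation of $M$.
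\end{lemma}

\begin{proof}
Let $H_2$ be a thin regular neighborhood in $N$ of the arc $e\cap N$. The faces $\sigma$ and $\tau$ cut the rest of $N\setminus\mathring M_0$ into two pieces. The piece in $M$ is the collar with a regular neighborhood of the boundary graph $a\cup b\cup c$ removed. It is again a copy of $T^2\times[0,1]$.

The fold $\s{012}\to\s{013}$ by itself turns $\Delta$ into a ball, whose boundary is divided by the loop $\s{23}$ into the faces $\s{023}$ and $\s{123}$. The second piece $H_1$ is this ball with a regular neighborhood of its boundary edges removed. So $H_1$ is a ball meeting the first piece in two discs, one in $\sigma$ and one in $\tau$. That is, $H_1$ is a 1-handle, with belt circle parallel to the loop $\s{23}$.

Finally, $H_2$ is a 2-handle attached along a small loop around $e$. This loop meets $H_1$ in three arcs, one for each chain in \eqref{edges}. The first has both ends on $\sigma$, the second has both ends on $\tau$, and these two miss the belt circle. The third runs across $\s{23}$ and crosses the belt circle once. Hence the two handles cancel.
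\end{proof}

We identify $N$ with $M$ by the identity on $M_0$, extended over the two collars.

\subsection{Spinning Normal Surfaces}

The next lemma is part of the description of normal curves on a torus by Jaco and Sedgwick \cite[Section 3]{JS}.

\begin{lemma}\label{corner}
Let $F$ be a normal surface in $\mathcal T$ whose boundary curves are essential in $\partial M$, and let $c$ be a boundary edge that $F$ meets most often. Then $\partial F$ has no arc cutting off the second corner of $\sigma$ or $\tau$.
\end{lemma}

\begin{proof}
Suppose $F$ meets $a,b,c$ in $p,q,r$ points. In either triangle the second corner has $(p+q-r)/2$ arcs, and since $r\ge p,q$ no corner has fewer. If this number were positive, the arcs nearest $v$ in the six corners would form a trivial curve around $v$.
\end{proof}

\begin{theorem}\label{spin}
Let $\mathcal T$ be a one-vertex triangulation of $M$, and let $F$ be a connected normal surface whose boundary is non-empty and consists of essential curves in $\partial M$. Let $\mathcal T^*$ be the cap of $\mathcal T$ along a boundary edge that $F$ meets most often. Then $\mathcal T^*$ contains a spun-normal surface $S$ that has exactly the quadrilaterals of $F$ and is properly isotopic to $\mathring F$.
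\end{theorem}

\begin{proof}
By Lemma \ref{corner}, $F$ meets $a,b,c$ in $p$, $q$ and $p+q$ points. The cap is unchanged if we exchange $a$ with $b$, $\sigma$ with $\tau$, and $0$ with $1$. So we may assume $p\ge q$, and then $p>0$.

\medskip
\noindent\textbf{Step 1: construction of $S$.}
Add to $F$ parallel copies $D_1,D_2,\dots$ of the vertex-linking disc of $\mathcal T$, disjoint from $F$ and shrinking to $v$. In $\Delta$ take normal triangles $t_i^1,t_i^2,\dots$ shrinking to the vertex $i$, for $i=0,1,2,3$. Each corner of $\sigma$, $\tau$ and the faces of $\Delta$ now contains an infinite sequence of arcs. Number them $1,2,\dots$ starting from the middle of the face, and at each of the three new face pairings glue $k$th arcs to $k$th arcs.

The discs close up around $\s{01}$, since the fold glues each of $t_0^k$ and $t_1^k$ to itself. We check that they close up around $e$. Label the points where the surface meets $a$ consecutively as $a_n$, $n\in\mathbb Z$, following the orientation of $a$, so that the point of $D_k$ near the tail is $a_{1-k}$. Define $b_n$ and $c_n$ in the same way. The endpoints of the $k$th arc in each corner are then as follows.
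\[
\begin{array}{c|ccc}
 &\text{first corner}&\text{second corner}&\text{third corner}\\ \hline
\sigma&\ a_{p+1-k},\ c_{p+1-k}\ &\ a_{p+k},\ b_{1-k}\ &\ b_k,\ c_{p+k}\\
\tau&\ b_{q+1-k},\ c_{q+1-k}\ &\ b_{q+k},\ a_{1-k}\ &\ a_k,\ c_{q+k}
\end{array}
\]
The first chain in \eqref{edges} joins $a_{p+1-k}$ to $c_{p+1-k}$ through $t_0^k$, and $a_{p+k}$ to $c_{p+k}$ through $t_2^k\cup t_3^k$. The second joins $c_{q+1-k}$ to $b_{q+1-k}$ through $t_1^k$, and $c_{q+k}$ to $b_{q+k}$ through $t_3^k\cup t_2^k$. The third joins $b_{1-k}$ to $a_{1-k}$ through $t_2^k$, and $b_k$ to $a_k$ through $t_3^k$.

Every chain preserves subscripts, so the discs close up after one turn around $e$. They form a spun-normal surface $S$ whose quadrilaterals are those of $F$. Write $e_n$ for the point $a_n=b_n=c_n$ of $S$. Write $x_k$ and $y_k$ for the $k$th arcs in the third corners of $\sigma$ and $\tau$. Thus $x_k$ joins $e_k$ to $e_{k+p}$, and $y_k$ joins $e_k$ to $e_{k+q}$.

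\medskip
\noindent\textbf{Step 2: the natural map $F\to S$ is a homotopy equivalence.}
Each of $t_0^k$ and $t_1^k$ is folded into a disc bounded by a single first-corner arc. The union of these discs has contractible components, each a disc or two discs joined at a point. Collapsing each component to a point gives a homotopy equivalence from $S$ to a cell complex $K$.

The first-corner arcs of $F$ form disjoint intervals in $\partial F$, namely $a_nc_nb_n$ for $1\le n\le q$ and $a_nc_n$ for $q<n\le p$. Distinct points of $F$ are identified in $S$ only if they lie in the same interval. So the image $K_0$ of $F$ in $K$ is $F$ with these intervals collapsed, and $F\to K_0$ is a homotopy equivalence. The cells of $K_0$ that come from $\partial F$ are
\[
e_1,\dots,e_{p+q},\qquad x_1,\dots,x_q,\qquad y_1,\dots,y_p .
\]

In $K$ the hexagon $D_k$ has lost its two first-corner sides. Two of its remaining sides are $x_{k+q}$ and $y_{k+p}$. The other two are the $k$th second-corner arcs, which now meet at $e_{1-k}$ and are glued to two sides of $t_2^k$. The last side of $t_2^k$ is glued to $t_3^k$, whose other sides are $x_k$ and $y_k$. Hence
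\[
Q_k=D_k\cup t_2^k\cup t_3^k
\]
is a square 2-cell with sides $x_k$, $y_{k+p}$, $x_{k+q}$, $y_k$, as in Figure \ref{fig}.

Put $K_k=K_0\cup Q_1\cup\dots\cup Q_k$, so that $K=\bigcup_kK_k$. By induction, the cells of $K_k$ not in $K_{k-1}$ are exactly
\[
Q_k,\qquad y_{k+p},\qquad x_{k+q},\qquad e_{k+p+q}.
\]
Since $p>0$, the edge $y_{k+p}$ occurs only once in $\partial Q_k$, and we can collapse $Q_k$ from it. For the same reason $e_{k+p+q}$ is only one of the two ends of $x_{k+q}$, and we can then collapse $x_{k+q}$ from it. So $K_k$ collapses to $K_{k-1}$ for every $k$. It follows that $K_0\to K$ is a homotopy equivalence, and hence so is $F\to S$. In particular $S$ is connected.

\medskip
\noindent\textbf{Step 3: the isotopy.}
Choose a collar of $\partial M$ that meets $F$ vertically and contains every $D_k$. This is possible because $D_1$ cuts off a half-ball disjoint from $F$. Let $M_0$ and $N$ be as in Lemma \ref{cap}, with $U$ chosen so that $\bar S=S\cap N$ is a core. Put $F_0=F\cap M_0=S\cap M_0$.

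By Step 2, the inclusion of $F_0$ in $\bar S$ is a homotopy equivalence. So $A=\bar S\setminus\mathring F_0$ satisfies $H_*(A,\partial F_0;\mathbb Z/2)=0$, by excision. Every component of $A$ is therefore an annulus joining a curve of $\partial F_0$ to a curve of $\partial\bar S$. These annuli run between the two ends of $N\setminus\mathring M_0\cong T^2\times[0,1]$, and they are incompressible because the curves of $\partial F_0$ are essential in $\partial M_0$. By Lemma \ref{vertical}, an isotopy of $N$ fixing $M_0$ makes them vertical. Under the identification of $N$ with $M$, this isotopy takes $\bar S$ to $F$.
\end{proof}

\section{The Algorithm}\label{Sec:4}

\begin{theorem}\label{main}
Suppose $M$ fibers over the circle with fiber $F$. There is an algorithm which, given a triangulation of $M$ and the class $[F]\in H_2(M,\partial M)$, returns an ideal triangulation $\mathcal T^*$ of $M$ and the quadrilateral coordinates of a spun-normal surface in $\mathcal T^*$ properly isotopic to $\mathring F$. For the exterior of a knot in a rational homology 3-sphere, the class $[F]$ need not be given.
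\end{theorem}

\begin{proof}
For such a knot exterior $H_2(M,\partial M)\cong\mathbb Z$. The class $[F]$ is primitive, so up to sign it is a generator, which we compute.

In general, first compute $\chi(F)$ by Lemma \ref{find}. If $F$ is a disc, return Example \ref{solid}. Otherwise use Theorem \ref{onevertex} to obtain a one-vertex triangulation $\mathcal T$, and carry $[F]$ over to it, if necessary by searching for isomorphic subdivisions of the two triangulations. Use Lemma \ref{find} to obtain a normal surface $G$ in $\mathcal T$ isotopic to $F$. Return the cap of $\mathcal T$ along a boundary edge that $G$ meets most often, together with the quadrilateral coordinates of $G$ followed by three zeros. The output is correct by Lemma \ref{cap} and Theorem \ref{spin}.
\end{proof}

\begin{remark}
When $b_1(M)\ge2$, the class $[F]$ serves only to say which fiber is wanted. If any fiber will do, it can be omitted. For all connected two-sided normal surfaces $G$ in parallel, search through subdivisions for a homeomorphism from $M$ cut along $G$ to $G\times[0,1]$ that takes the two copies of $G$ to the two ends. By Theorem \ref{haken} one of these searches halts, and it produces a normal fiber.
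\end{remark}

\begin{remark}
Bryant uses results of Tollefson and Wang \cite{TW} to locate a normal fiber in terms of the vertex solutions of a compact triangulation. We do not need them, but they apply equally to $\mathcal T$. Any expression $G=\sum n_iG_i$ in $\mathcal T$ gives the same expression for the quadrilateral coordinates of $S$, since the cap only appends zeros.
\end{remark}

\begin{remark}
The proof also works when $\partial M$ is a union of several tori. In that case \cite{JR} provides a triangulation with one vertex on each torus and no others. A fiber meets every torus. Attach one tetrahedron to each, and apply the arguments of Section \ref{Sec:3} to each boundary collar separately.
\end{remark}

\section{Examples and Questions}\label{Sec:5}

\begin{example}\label{solid}
One tetrahedron $\Gamma$ with the pairing $(012)\to(123)$ is the standard one-vertex triangulation of the solid torus. A meridian disc is formed by the triangles at $0$ and $3$ and the quadrilateral separating $(01)$ from $(23)$. It meets the boundary edges $a=(02)$, $b=(23)$, $c=(03)$ in $2,1,3$ points, as in Figure \ref{fig}. The cap along $c$ has the following gluings.
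\[
\begin{array}{c|cccc}
 &(012)&(013)&(023)&(123)\\ \hline
\Gamma&\Gamma(123)&\Delta(123)&\Delta(023)&\Gamma(012)\\
\Delta&\Delta(013)&\Delta(012)&\Gamma(023)&\Gamma(013)
\end{array}
\]
By Theorem \ref{spin}, the single quadrilateral in $\Gamma$ determines a spun-normal meridian disc.
\end{example}

\begin{example}
The examples in \cite[Section 5]{Bryant} pass through one-vertex triangulations of the exteriors of the trefoil and the $(-2,3,7)$-pretzel knot, with $8$ and $11$ tetrahedra. They end with ideal triangulations having $10$ and $17$ tetrahedra. Capping the one-vertex triangulations directly makes the fibers spun-normal with $9$ and $12$ tetrahedra.
\end{example}

\subsection{Questions}

In a cap the edge $\s{01}$ has degree one, and the edge $e$ is homotopic into the boundary. So a cap has an inessential edge and admits no angle structure. The theorems of \cite{Bryant} do not assert essential edges or an angle structure either, and Bryant asks whether an angle structure can be arranged. Our method also leaves open the following question, which is closer to Walsh's theorem.

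\begin{question}
Let $F$ be a fiber of a cusped hyperbolic 3-manifold. Is there always an ideal triangulation with essential edges in which $F$ is isotopic to a spun-normal surface?
\end{question}

\end{document}
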